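# Heisenberg-limited quantum non-demolition measurement of a many-body Hamiltonian at a fixed control rate

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum non-demolition (QND) measurement of energy reads an eigenvalue of the Hamiltonian in a single run and leaves the corresponding eigenstate intact. In analog simulators, the required coupling to the meter is engineered approximately, and its errors accumulate as the measurement is made longer. Here we show that this accumulation can be avoided. We construct a sequence of meter-conditioned spin flips that generates the QND coupling for any short-range or sufficiently fast decaying power-law spin Hamiltonian, given only upper bounds on its coefficients. The pulse rate is independent of the number of spins, the measurement time $\tau$ and the target accuracy. At this fixed rate, the error bound decreases as a power of $\tau$ and the energy resolution approaches $\pi/\tau$. The results are rigorous for a closed system with ideal pulses, and we also bound the effect of systematic pulse errors. Lower bounds show that the scalings of the resolution and the pulse spacing are optimal, and that the error exponent for the long-range Ising chain of trapped ions is optimal up to an arbitrarily small loss.

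## I. Introduction

Analog quantum simulators evolve many interacting spins under a Hamiltonian $H$ that is usually known only approximately. A QND measurement of this Hamiltonian would prepare microcanonical ensembles and individual excited eigenstates. It would also give access to the work statistics that enter quantum fluctuation relations.

Yang, Grankin, Sieberer, Vasilyev and Zoller [1] proposed such a measurement for trapped ions. They engineer a system–meter Hamiltonian $H'\otimes\mathbb I+\vartheta H\otimes P$, where $H$ is a transverse-field Ising model, $P$ is a phonon quadrature, and $\vartheta\propto N^{-1/2}$ for $N$ spins. Continuous readout yields a resolution $\Delta E\propto\tau^{-1/2}$. The measurement is QND when $H'$ is tuned to $H$, and corrections to this condition cause jumps between eigenstates. A later Rydberg scheme [2] supports phase estimation, but a residual Hamiltonian in its blockaded branch limits the usable time. Statistical phase estimation has recently been realized on an analog simulator [3], although it does not project onto eigenstates. Exact controlled evolution is possible with further resources, namely a second $N$-spin register in a known eigenstate [4], or levels on which $H$ does not act [5].

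A general alternative is to let the meter control a dynamical decoupling sequence, so that the system is frozen in one meter state and evolves freely in the other [6–9]. The known many-body error guarantees then require ever faster pulses as $N$, $\tau$ or the accuracy grows. Recent high-order sequences for local interactions cancel the terms linear in the coupling, but leave the quadratic ones [10]. Concatenated decoupling [11] and universal refocusing [12,13] converge at a fixed pulse spacing, but their cost for $N$ interacting spins is exponential in $N$. Spacings nearly independent of the precision have been achieved for the different task of learning the coefficients of $H$ [14].

Our aim is to show that a pulse rate set by the *local* interaction strength is enough, for every system size and for arbitrarily long times. To our knowledge, this is the first such guarantee for freezing an interacting many-body system, and hence for measuring its energy by conditional pulses.

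## II. Results

### A. QND coupling from conditional echoes

We consider $N$ spins with a static, traceless Hamiltonian ($\hbar=1$)

$$
H=\sum_Q h_Q\,Q,\qquad |h_Q|\le B_Q. \tag{1}
$$

The sum runs over Pauli strings other than the identity. The bounds $B_Q$ are known, while the coefficients $h_Q$ need not be. We write $|Q|$ for the number of spins on which $Q$ acts, and $Q\ni j$ if it acts on spin $j$. For a fixed exponent $0<p<1$, we define the local interaction strength

$$
\mathcal J=\max_j\Big(\sum_{Q\ni j}e^{|Q|}B_Q^{\,p}\Big)^{1/p}. \tag{2}
$$

For bounded finite-range interactions on a lattice of any dimension, $\mathcal J$ is bounded independently of $N$ for every $p$. For the Ising chain of Ref. [1],

$$
H=-\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x-h\sum_j\sigma_j^z,\qquad |J_{ij}|\le\frac{J}{|i-j|^\alpha}, \tag{3}
$$

we have $\mathcal J^p\le e|h|^p+2e^2\zeta(\alpha p)J^p$ whenever $1/\alpha<p<1$, with $\zeta$ the Riemann zeta function. This covers all $\alpha>1$. For $\alpha\le1$ our results hold with $\mathcal J=O(|h|+JN^{1/p-\alpha})$. Stray static spin couplings can be included in $B$, and they then become part of the measured Hamiltonian.

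A meter qubit acts on the spins through pulses

$$
C_g=\mathbb I\otimes|0\rangle\langle0|+g\otimes|1\rangle\langle1|, \tag{4}
$$

where $g$ is a Pauli string. Such a pulse requires only two-body couplings between the meter and individual spins. Starting from free evolution, $U_0=e^{-iHt_0}\otimes\mathbb I$, we nest echoes as in concatenated decoupling [11]:

$$
U_{n+1}=C_{g_n}U_nC_{g_n}U_n. \tag{5}
$$

The sequence $U_n$ contains $L=2^n$ free intervals and lasts $\tau=Lt_0$. Adjacent pulses merge into a single pulse, up to a phase gate on the meter, so $L$ pulses suffice. In the meter state $|0\rangle$ the spins evolve exactly by $e^{-iH\tau}$. In the state $|1\rangle$ they evolve by

$$
W_0=e^{-iHt_0},\qquad W_{n+1}=g_nW_ng_nW_n. \tag{6}
$$

The new ingredient is the choice of the strings $g_n$. We set

$$
r=2^{p-1},\qquad \mu_*=\frac{(1-\sqrt r)^2}{72},\qquad t_*=\frac{\mu_*^{1/p}}{\mathcal J}. \tag{7}
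$$

Our central result, proved in Methods, is the following. *There are Pauli strings $g_0,g_1,\dots$, depending only on $B$ and $p$, such that for every Hamiltonian (1), every $t_0\le t_*$ and every $n\ge0$,*

$$
\big\|U_n-e^{-i\tau H\otimes|0\rangle\langle0|}\big\|=\|W_n-\mathbb I\|\le 2^{1/p}\,\frac{N\mathcal J\tau}{L^{1/p}}. \tag{8}
$$

The norm is the operator norm, so Eq. (8) applies to all states and includes the relative phase of the two meter branches. For fixed $p$, strings that achieve twice this bound can be computed in time polynomial in $N$, $L$ and the number of nonzero $B_Q$.

The generator $H\otimes|0\rangle\langle0|=\frac12H\otimes\mathbb I+\frac12H\otimes\sigma^z$ has the form sought in Ref. [1]. Its relative coupling strength is one, and its two spin Hamiltonians agree without tuning.

For any $\tau\ge t_*$ we can choose $n$ such that $t_*/2<t_0\le t_*$. Equation (8) then gives

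$$
\|W_n-\mathbb I\|\le N\,(t_*/\tau)^{\chi},\qquad \chi=1/p-1>0. \tag{9}
$$

The error bound therefore *decreases* with time, although the pulse rate stays below $2/t_*$. Any exponent $\chi$ is available for finite-range interactions, and any $\chi<\alpha-1$ for the chain (3). Table I compares the resulting pulse count with earlier guarantees.

**Table I.** Pulses sufficient for a controlled evolution of duration $\tau$ and error $\varepsilon$.

| Scheme | Number of pulses |
|---|---|
| Random Pauli pulses [7,8] | $O(\lVert H\rVert^2\tau^2/\varepsilon)$ |
| Orthogonal array with $A$ rows, first order [9] | $O(A\lVert H\rVert^2\tau^2/\varepsilon)$ |
| Repeated cycle of order $q$, product-formula bound [15] | $\propto\tau^{1+1/q}\varepsilon^{-1/q}$ |
| Universal refocusing [12,13] | exponential in $N$ |
| Equation (8), for $\tau\ge t_*$ | $O\big(\mathcal J\tau+(N\mathcal J\tau/\varepsilon)^p\big)$ |

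The mechanism is simple. To first order, an echo removes the error terms that anticommute with $g$ and doubles the others. A single string $g$ can be chosen to remove at least half of the error at *every* spin. If errors are measured by the sum of their amplitudes, halving and doubling compensate and nothing is gained. If they are measured by the sum of their $p$-th powers, doubling costs only $2^p$, which leaves a contraction by $r=2^{p-1}<1$. A cluster expansion shows that the nonlinear terms do not destroy this contraction.

### B. Energy measurement

We combine these sequences with phase estimation on a meter of $m=\lceil\log_2(N\mathcal J\tau+4)\rceil$ qubits, only one of which is coupled to the spins at a time. Here $\tau$ denotes the total time of free evolution in the measurement.

*For $\tau\ge2m^2t_*$, there is a protocol with pulse spacings of at least $t_*/2$ whose system–meter unitary is within*

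$$
\varepsilon=2mN\left(\frac{2m^2t_*}{\tau}\right)^{\chi} \tag{10}
$$

*of that of an exact QND measurement. All Kraus operators of this exact measurement are functions of $H$. On any eigenstate of energy $E$, its outcome $y$ obeys*

$$
\sqrt{\langle(y-E)^2\rangle}\le\Delta E=\frac{\pi}{\tau}\,\big[1+O(1/m)\big]. \tag{11}
$$

In particular, an eigenstate leaves its energy eigenspace with probability at most $\varepsilon^2$. The resolution and the disturbance both vanish as $\tau\to\infty$.

The fixed rate matters when the pulses take time. If $H$ is switched off for a time $t_{\rm p}$ during each pulse, the sequence lasts at most $\tau_{\rm lab}=\tau(1+2t_{\rm p}/t_*)$, and the scaling $\Delta E\propto1/\tau_{\rm lab}$ survives. At fixed error, the guarantee for a cycle of order $q$ gives only $\Delta E\propto\tau_{\rm lab}^{-q/(q+1)}$.

### C. Optimality

Three lower bounds, derived in Methods, limit further improvement.

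First, no protocol that works for all Hamiltonians (1) achieves a resolution better than order $1/\tau$, whatever ancillas and controls it uses. This is the time–energy relation for unknown Hamiltonians [16].

Second, suppose that the bounds $B$ admit an arbitrary field of strength up to $h$ on one spin. Then no sequence of equally spaced Pauli pulses with $t_0\ge\pi/h$ freezes all admissible Hamiltonians. The spacing must therefore scale as an inverse local energy, as $t_*$ does.

Third, consider the chain (3) at zero field. Every Pauli sequence with $L\le N/2$ free intervals, of arbitrary lengths summing to $\tau$, has a worst-case error

$$
\max_H\|W-\mathbb I\|\ge\min\Big\{1,\ \frac{NJ\tau}{4\pi(2L)^\alpha}\Big\}. \tag{12}
$$

A bound of the form (8) that is uniform in $N$ thus cannot have an exponent larger than $\alpha$. Equation (8) attains every exponent below $\alpha$.

### D. Implementation with trapped ions

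In the ion string of Ref. [1], the center-of-mass mode can serve as a bus between the spins and an ancillary meter ion. We use the standard geometric gate [17], in the Lamb-Dicke and single-mode approximations, with individual addressing and with the Ising lasers off.

Let $X$ and $P$ be the mode quadratures, with $[X,P]=i$. Let $\Pi=|1\rangle\langle1|$, and let $S$ be the sum of the nontrivial single-spin factors of $g$. State-dependent forces generate $D_1=e^{-iuP\Pi}$ and $D_2=e^{-ivXS}$. Since $D_1^\dagger XD_1=X+u\Pi$,

$$
D_1^\dagger D_2^\dagger D_1D_2=e^{iuv\,S\otimes\Pi}. \tag{13}
$$

For $uv=\pi/2$ this is $C_g$, up to the meter phase $i^{|g|}$, for any motional state.

As long as the return strokes invert the outgoing ones, a miscalibration of the strengths or axes in $S$ affects only the branch $|1\rangle$. Errors of this kind are themselves echoed away, as is known for concatenated decoupling of a single qubit [11].

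To state the many-body version, we leave the pulses in Eq. (5) unmerged. Suppose that every occurrence of $g_k$ is replaced by the same operator $g_kV_k$. Suppose also that $V_k$ is generated by a Hamiltonian whose coefficient of $Q$ has time-integrated modulus at most a known $f_Q$. Let $\bar\mu=\max_j\sum_{Q\ni j}e^{|Q|}f_Q^p$. For $t_0\le t_*$ and $n\bar\mu\le(1-r)^2/144$, the strings can be chosen such that

$$
\|W_n-\mathbb I\|\le N\left[\Big(\frac{1+r}{2}\Big)^n\mu_*+\frac{2\bar\mu}{1-r}\right]^{1/p}. \tag{14}
$$

The error floor is a constant times $N\bar\mu^{1/p}$, the bound for a *single* pulse. This holds for sequences whose length is exponential in $1/\bar\mu$.

Equation (14) also covers simulators in which $H$ cannot be switched off. If $H$ is $k$-body and each pulse is driven for a time $t_{\rm p}$ by single-spin fields conditioned on $\Pi$, we may take $\bar\mu=3^k(\mathcal Jt_{\rm p})^p$.

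### E. Energy eigenstates and work distributions

For any input state, Eqs. (10) and (11) and Chebyshev's inequality bound the probability of finding the system outside the energy window $[y-w,y+w]$ after the measurement by

$$
(\Delta E/w+\varepsilon)^2. \tag{15}
$$

When $2w$ is below the level spacing, the measurement prepares a single eigenspace. For small $w$ this takes $\tau=O(1/w)$, provided that Eq. (10) is small, compared with $\tau\propto1/w^2$ in Ref. [1]. For the typical spacing $w\sim NJ2^{-N}$, the required time drops from $4^N$ to $2^N$, up to polynomial factors. In this regime $\varepsilon$ is exponentially small in $N$.

Work is measured by reading the energy before and after a driving protocol. For an initial state that commutes with $H$, the exact QND readouts give the two-point work variable plus a noise of root-mean-square size at most $2\Delta E$. The distribution obtained with the pulse sequences differs from this by at most $2\varepsilon$ in total variation.

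## III. Discussion

We have shown that an interacting spin system can be frozen, conditionally on a meter qubit, by pulses whose rate does not grow with system size or time. This yields a Heisenberg-limited energy measurement that becomes exactly QND at long times. It needs no three-body coupling and no calibration of $H$ beyond upper bounds on its terms.

The result concerns scaling, and our constants are small: Eq. (7) gives $\mathcal Jt_*\approx10^{-7}$ for $p=1/2$. We therefore do not claim an advantage at present experimental parameters, and the true threshold remains to be determined. The analysis also excludes decoherence, drifts of $H$, fluctuating pulse errors, and pulse errors in the freely evolving branch. It is open whether the error floor in Eq. (14) can be removed at bounded control strength when $H$ is always on.

## IV. Methods

### A. Envelopes and their load

An *envelope* $b$ assigns a number $b_Q\ge0$ to each nonidentity string. A unitary $W$ is *generated within* $b$ if $W=W(1)$ for a path with $W(0)=\mathbb I$ and

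$$
i\partial_sW(s)=E(s)W(s),\qquad E(s)=\sum_Qc_Q(s)Q,\qquad\int_0^1|c_Q(s)|\,ds\le b_Q, \tag{16}
$$

where the $c_Q$ are real and piecewise continuous. For $\kappa\ge0$ we define the *load*

$$
\mu_\kappa(b)=\max_j\sum_{Q\ni j}e^{\kappa|Q|}b_Q^{\,p}. \tag{17}
$$

Exponential weights that shrink along an iteration are familiar from prethermalization theory [18], and fractional powers from localization theory [19].

The inequality $(x+y)^p\le x^p+y^p$ shows that the load is subadditive. It also gives

$$
\|W-\mathbb I\|\le\sum_Qb_Q\le N\mu_\kappa(b)^{1/p}. \tag{18}
$$

If $V$ and $W$ are generated within $f$ and $b$, then $VW$ is generated within $f+b$, by joining the two paths.

### B. Choice of the pulse

Given weights $w_Q\ge0$, let $\Phi(g)$ be the total weight of the strings that commute with $g$. Let $\Phi_j(g)$ be the part of this weight carried by strings $Q\ni j$. Choose $g$ such that no change of a single factor lowers $\Phi$ by more than $\xi\ge0$. Any minimizer of $\Phi$ qualifies. Then

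$$
\Phi_j(g)\le\frac12\sum_{Q\ni j}w_Q+\xi\qquad\text{for every }j. \tag{19}
$$

To see this, replace the $j$th factor of $g$ by a uniformly random element of $\{\mathbb I,\sigma^x,\sigma^y,\sigma^z\}$. Each $Q\ni j$ now commutes with $g$ with probability $1/2$, and all other strings are unaffected. The mean change of $\Phi$ is $\frac12\sum_{Q\ni j}w_Q-\Phi_j(g)$, and it is at least $-\xi$ by the choice of $g$. This adapts Lovász's argument for partitioning graphs [20].

### C. Sum over clusters

A *cluster* $M$ is a nonempty finite multiset of strings that is connected through overlapping supports. We write $M_Q$ for its multiplicities, $|M|=\sum_QM_Q$ for its size, and $x^M=\prod_Qx_Q^{M_Q}$. We write $M\ni j$ if some member acts on spin $j$.

We need a standard estimate of Kotecký–Preiss type [21]. For $x_Q\ge0$ and $0<\delta\le1$,

$$
\max_j\sum_{Q\ni j}x_Qe^{\delta|Q|}\le\frac\delta2
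\quad\Longrightarrow\quad
\max_j\sum_{M\ni j}x^M\le\delta. \tag{20}
$$

We include its proof. The hypothesis implies $x_Q\le1/2$. Summing over multiplicities therefore leaves a sum over connected *sets* of strings, with weights $z_Q=x_Q/(1-x_Q)\le2x_Q$.

Let $T_k(Q)$ be the total weight of connected sets that contain $Q$ and whose members are all within $k$ overlap steps of $Q$. We claim that $T_k(Q)\le z_Qe^{\delta|Q|}$. This holds for $T_0(Q)=z_Q$. For $k\ge1$, fix a breadth-first spanning tree of each set, rooted at $Q$. Removing the root leaves subtrees of depth at most $k-1$, rooted at distinct strings that overlap $Q$. Their vertex sets determine the original set. By induction,

$$
T_k(Q)\le z_Q\prod_{R\text{ overlaps }Q}\big[1+T_{k-1}(R)\big]
\le z_Q\exp\Big(\sum_{j:\,Q\ni j}\ \sum_{R\ni j}z_Re^{\delta|R|}\Big)\le z_Qe^{\delta|Q|}.
$$

Letting $k\to\infty$ and summing over $Q\ni j$ proves Eq. (20).

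### D. One level of the recursion

Let $W$ be generated within $b$, and put $W_g(s)=gW(s)g$. The path $W_g(s)W(s)$ ends at $gWgW$ and has the generator

$$
E'=(gEg+E)+(W_gEW_g^\dagger-E). \tag{21}
$$

The first bracket is $2\sum_{[Q,g]=0}c_QQ$. With $E_g=gEg$, the second is the Dyson series

$$
\sum_{k\ge1}(-i)^k\int_{s\ge s_1\ge\dots\ge s_k\ge0}[E_g(s_1),\dots[E_g(s_k),E(s)]\dots]\,ds_1\cdots ds_k. \tag{22}
$$

Its expansion in Pauli strings converges absolutely for finite $N$, so we may group the terms by the multiset $M$ of the $k+1$ strings involved.

A nested commutator vanishes unless $M$ is a cluster. If it does not vanish, then, including the factor $(-i)^k$, it equals $\pm2^kR_M$. Here $R_M$ is the Pauli string proportional to the product of the members of $M$. It is not the identity, because a commutator is traceless.

Fix $M$ and the string $Q$ taken from $E(s)$, and let $M'$ be $M$ with one copy of $Q$ removed. Summed over all orderings of $M'$, the time-ordered integrals of the moduli of the coefficients equal

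$$
\prod_R\frac{1}{M'_R!}\Big(\int_0^s|c_R|\Big)^{M'_R}\le b^{M'}.
$$

Integration against $|c_Q(s)|$ contributes at most $b_Q$, and there are at most $|M|\le2^k$ choices of $Q$. The coefficient contributed by $M$ thus has integrated modulus at most

$$
\beta_M=4^{|M|-1}b^M. \tag{23}
$$

It follows that $gWgW$ is generated within the envelope

$$
b'_R=2b_R\,\mathbf 1_{[R,g]=0}+\sum_{|M|\ge2,\ R_M=R}\beta_M, \tag{24}
$$

where the sum runs over clusters. This envelope depends only on $b$ and $g$.

Now assume

$$
\mu_\kappa(b)\le\mu,\qquad 0<8\mu\le\delta\le\kappa\le1. \tag{25}
$$

Choose $g$ as in Eq. (19), with $w_Q=e^{\kappa|Q|}b_Q^p$ and $\xi=\mu^2/\delta$. The first term of Eq. (24) then has load at most

$$
2^p(\mu/2+\xi)\le r\mu+2\mu^2/\delta.
$$

For the second term, set $\lambda=\delta/(2\cdot4^p\mu)\ge1$ and $x_Q=\lambda(4b_Q)^pe^{(\kappa-\delta)|Q|}$. These numbers satisfy the hypothesis of Eq. (20). We also have $|R_M|\le\sum_QM_Q|Q|$, and $R_M\ni j$ implies $M\ni j$. At weight $\kappa-\delta$, the load of the second term on spin $j$ is therefore at most

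$$
\sum_{M\ni j,\ |M|\ge2}\beta_M^pe^{(\kappa-\delta)|R_M|}
\le4^{-p}\lambda^{-2}\sum_{M\ni j}x^M\le4^{1+p}\frac{\mu^2}{\delta}\le\frac{16\mu^2}{\delta}. \tag{26}
$$

Adding the two terms gives

$$
\mu_{\kappa-\delta}(b')\le r\mu+\frac{18\mu^2}{\delta}. \tag{27}
$$

### E. Iteration

We start from $b^{(0)}=t_*B$, whose load at $\kappa=1$ is $\mu_*$. Define

$$
\kappa_n=r^{n/2},\qquad\delta_n=\kappa_n-\kappa_{n+1},\qquad
\nu_0=\mu_*,\qquad\nu_{n+1}=r\nu_n+\frac{18\nu_n^2}{\delta_n}.
$$

The sequence $u_n=\nu_n/r^n$ is increasing. Since $r>1/2$,

$$
\frac1{u_n}-\frac1{u_{n+1}}\le\frac{u_{n+1}-u_n}{u_n^2}\le\frac{36\,r^{n/2}}{1-\sqrt r}.
$$

Summation gives $1/u_n\ge1/\mu_*-36/(1-\sqrt r)^2=1/(2\mu_*)$. Hence

$$
\mu_*r^n\le\nu_n\le2\mu_*r^n\le\delta_n/8. \tag{28}
$$

By induction, condition (25) holds at every level. Equations (24) and (27) produce strings $g_n$ and envelopes $b^{(n)}$ with $\mu_{\kappa_n}(b^{(n)})\le\nu_n$, all independent of $H$.

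Finally, let $t_0=\sigma t_*$ with $\sigma\le1$, so that $W_0$ is generated within $\sigma b^{(0)}$. Every term of Eq. (24) has degree at least one in $b$ and a nonnegative coefficient. With the same strings, $W_n$ is therefore generated within $\sigma b^{(n)}$. Equation (18) gives

$$
\|W_n-\mathbb I\|\le\sigma N(2\mu_*r^n)^{1/p}=2^{1/p}N\mathcal Jt_0\,L^{1-1/p},
$$

which is Eq. (8). Equation (9) follows from $2\mu_*\le1$ and $L\ge\tau/t_*$.

### F. Computing the pulses

Fix $L$, and define a cutoff $b_{\rm c}$ by $b_{\rm c}^{1-p}=(\mu_*/L)^{1/p}$. We discard the initial entries below $b_{\rm c}$. At each level we also discard the individual contributions to Eq. (24) below $b_{\rm c}$. This can only lower the load.

The estimates above bound the sum of the $p$-th powers of all contributions at one level by $N$. At most $Nb_{\rm c}^{-p}$ contributions are therefore kept, and the discarded ones sum to at most $Nb_{\rm c}^{1-p}$. Deleting them from the generator changes the unitary by at most $\sigma Nb_{\rm c}^{1-p}$. Each later level at most doubles this change. The total is at most $2\sigma LNb_{\rm c}^{1-p}$, which does not exceed the right side of Eq. (8).

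Every cluster with $|M|\ge2$ has a member whose removal leaves a cluster. Since $4b_Q\le1/2$, this removal at least doubles $\beta_M$. All clusters above the cutoff can thus be found by adding one string at a time, and they have size $O(\log(1/b_{\rm c}))$. Their number is polynomial by Eq. (26), which also counts clusters whose product is the identity.

Lastly, we find $g_k$ by changing single factors as long as this lowers $\Phi$ by more than $\xi$. Since $\Phi\le N\nu_k$, the search stops after at most $N\delta_k/\nu_k\le NL/\mu_*$ changes.

### G. Resolution of the energy readout

Set

$$
K=2^m,\qquad\theta=\frac{\tau(1-1/m)}{K-1},\qquad T_0=\frac{\tau}{2m^2}\ge t_*.
$$

For each meter qubit $l=0,\dots,m-1$ we run two sequences. The first lasts $T_0+2^l\theta$ and freezes the spins if the qubit is in $|0\rangle$. The second lasts $T_0$ and freezes them if it is in $|1\rangle$. Taking this difference produces short relative evolution times without fast pulses.

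The total duration is $2mT_0+(K-1)\theta=\tau$. By Eq. (9), the product of the $2m$ sequences is within the error (10) of

$$
\sum_{k=0}^{K-1}e^{-iH(k\theta+mT_0)}\otimes|k\rangle\langle k|.
$$

We prepare the meter in the sine state of optimal phase estimation [22], with amplitudes

$$
a_k=\sqrt{\frac{2}{K+1}}\,\sin\frac{\pi(k+1)}{K+1}.
$$

We read it in the states $|y\rangle=\sqrt{\theta/2\pi}\sum_ke^{-ik\theta y}|k\rangle$, with $|y|\le\pi/\theta$. This is a Fourier-basis measurement with a uniformly random offset. The ideal Kraus operators are

$$
F_y=\sqrt{\frac{\theta}{2\pi}}\;e^{-imT_0H}\sum_ka_ke^{ik\theta(y-H)}. \tag{29}
$$

For an eigenstate, $\varphi=\theta(y-E)$ has the density $|\sum_ka_ke^{ik\varphi}|^2/2\pi$ on an interval of length $2\pi$. Because $\|H\|\theta\le N\mathcal J\theta\le1$, this interval lies in $|\varphi|\le\pi+1$.

Let $v=2-2\cos\varphi$. The function $(\varphi^2-v)/v^2$ extends continuously to this whole range, so $\varphi^2\le v+Cv^2$ for a numerical constant $C$.

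Multiplying $\sum_ka_ke^{ik\varphi}$ by $v$ multiplies each coefficient with $0\le k<K$ by $v_0=2-2\cos[\pi/(K+1)]$. It also adds a coefficient $-a_0$ at each of $k=-1$ and $k=K$. Parseval's identity gives

$$
\langle v\rangle=v_0\le\frac{\pi^2}{(K+1)^2},\qquad\langle v^2\rangle=v_0^2+2a_0^2=O(K^{-3}).
$$

Dividing the resulting bound on $\langle\varphi^2\rangle$ by $\theta^2$ proves Eq. (11).

### H. Systematic pulse errors

With faulty pulses, the recursion becomes $W_{k+1}=g_k(V_kW_k)g_k(V_kW_k)$. We apply Eq. (27) to the envelope $b^{(k)}+f$, which is fixed before $g_k$ is chosen.

Let $\rho=(1+r)/2$ and $\nu_0=\mu_*+\bar\mu$. Define $\nu_{k+1}=\rho\nu_k+\bar\mu$ and $\delta_k=36\nu_k/(1-r)$. The right side of Eq. (27) is then $\rho\nu_k$. Hence $\nu_k$ bounds the load of $b^{(k)}+f$ at weight $1-\sum_{l<k}\delta_l$, as long as this weight is nonnegative. We have

$$
\nu_k\le\rho^k\mu_*+\frac{2\bar\mu}{1-r},\qquad
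\sum_{k<n}\delta_k\le\frac{72(\mu_*+n\bar\mu)}{(1-r)^2}\le1,
$$

where we used $\mu_*\le(1-r)^2/144$ and the assumption on $n$. Condition (25) therefore holds throughout, and Eq. (18) yields Eq. (14).

If $H$ stays on during a pulse, $V_k$ is generated by $H$ conjugated by single-spin rotations. These rotations preserve supports and map each string to a combination of strings with coefficients of modulus at most one. We may thus take $f_Q=t_{\rm p}\sum_RB_R$, where the sum runs over strings with the same support as $Q$. A support of at most $k$ spins carries at most $3^k$ strings, which gives $\bar\mu\le3^k(\mathcal Jt_{\rm p})^p$. The branch $|0\rangle$ simply evolves under $H$ for a longer, known time.

### I. Lower bounds

*Resolution.* Take $H_\pm=\pm Q/(4\tau)$, which are admissible once $B_Q\ge1/(4\tau)$, and an input state with $Q=+1$. For any purified protocol, the two final states differ in norm by at most $\tau\|H_+-H_-\|=1/2$. Hence $\Pr_+(y\le0)+\Pr_-(y>0)\ge1/2$. For one of the two Hamiltonians, $|y-E|\ge1/(4\tau)$ with probability at least $1/4$.

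*Spacing.* We use the winding-number obstruction described in Ref. [13]. Let $H$ consist only of the single-spin field. If $ht_0\ge\pi$, the step $U=e^{-iHt_0}$ ranges over all of $SU(2)$. Up to a fixed phase and a fixed operator on the other spins, a sequence with $L$ intervals equals $c_LU\cdots c_1Uc_0$, with $c_k\in SU(2)$. This map is homotopic to $U\mapsto U^L$, so it has degree $L$ and is surjective. The sequence therefore takes two opposite values $\pm W$, one of which is at distance at least one from $\mathbb I$.

*Error exponent.* For the chain (3) at zero field, the pulses only change the sign of $\sigma_i^x$. Let this sign be $s_i^k$ during interval $k$, of length $t_k$. All terms commute, so

$$
W=g\exp\Big(i\tau\sum_{i<j}J_{ij}G_{ij}\sigma_i^x\sigma_j^x\Big),\qquad G_{ij}=\sum_{k=1}^L\frac{t_k}{\tau}s_i^ks_j^k,
$$

where $g$ is the product of the pulses. The matrix $G$ is positive semidefinite, with unit diagonal and rank at most $L$.

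Its restriction to $2L$ consecutive spins satisfies $\operatorname{tr}G^2\ge(\operatorname{tr}G)^2/L=4L$. Since $|G_{ij}|\le1$, we obtain $\sum_{i<j}|G_{ij}|\ge L$ within this block. There are at least $N/(4L)$ disjoint blocks, so

$$
\Lambda=J\tau\sum_{i<j}\frac{|G_{ij}|}{|i-j|^\alpha}\ge\frac{NJ\tau}{4(2L)^\alpha}.
$$

Now compare $H=0$ with the couplings $J_{ij}=c\,J\operatorname{sgn}(G_{ij})/|i-j|^\alpha$, where $c=\min\{1,\pi/\Lambda\}$. On the state with all $\sigma_i^x=+1$, the two evolutions differ in norm by $2\sin(c\Lambda/2)\ge2\min\{1,\Lambda/\pi\}$. One of them is at least half this distance from $\mathbb I$, which proves Eq. (12).

## References

1. D. Yang, A. Grankin, L. M. Sieberer, D. V. Vasilyev and P. Zoller, Quantum non-demolition measurement of a many-body Hamiltonian, *Nat. Commun.* **11**, 775 (2020); arXiv:1905.06444.
2. D. V. Vasilyev, A. Grankin, M. A. Baranov, L. M. Sieberer and P. Zoller, Monitoring quantum simulators via quantum non-demolition couplings to atomic clock qubits, *PRX Quantum* **1**, 020302 (2020).
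3. H. Timme *et al.*, Quantum phase estimation on a Rydberg quantum simulator, arXiv:2611.18122 (2026).
4. A. Yu. Kitaev, Quantum measurements and the Abelian stabilizer problem, arXiv:quant-ph/9511026 (1995).
5. N. Friis, V. Dunjko, W. Dür and H. J. Briegel, Implementing quantum control for unknown subroutines, *Phys. Rev. A* **89**, 030303 (2014).
6. D. Janzing, Quantum algorithm for measuring the energy of $n$ qubits with unknown pair-interactions, *Quantum Inf. Comput.* **2**, 198 (2002).
7. S. Nakayama, A. Soeda and M. Murao, Quantum algorithm for universal implementation of the projective measurement of energy, *Phys. Rev. Lett.* **114**, 190501 (2015).
8. T. Odake, H. Kristjánsson, P. Taranto and M. Murao, Universal algorithm for transforming Hamiltonian eigenvalues, arXiv:2312.08848 (2023).
9. A. Chowdhury, E. van den Berg and P. Wocjan, Controlization schemes based on orthogonal arrays, arXiv:2407.09382 (2024).
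10. L. Kim and M. Marvian, High-order dynamical decoupling in the weak-coupling regime, arXiv:2602.05343 (2026).
11. K. Khodjasteh and D. A. Lidar, Fault-tolerant quantum dynamical decoupling, *Phys. Rev. Lett.* **95**, 180501 (2005).
12. I. S. B. Sardharwalla, T. S. Cubitt, A. W. Harrow and N. Linden, Universal refocusing of systematic quantum noise, arXiv:1602.07963 (2016).
13. Z. Chen, The power of forward-only access to unknown quantum dynamics, arXiv:2612.33389 (2026).
14. M. Shin and Y. Tong, Hamiltonian learning and certification via eigenphase engineering, arXiv:2609.26596 (2026), and references therein.
15. A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Theory of Trotter error with commutator scaling, *Phys. Rev. X* **11**, 011020 (2021).
16. Y. Aharonov, S. Massar and S. Popescu, Measuring energy, estimating Hamiltonians, and the time-energy uncertainty relation, *Phys. Rev. A* **66**, 052107 (2002).
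17. X. Wang, A. Sørensen and K. Mølmer, Multibit gates for quantum computing, *Phys. Rev. Lett.* **86**, 3907 (2001).
18. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems, *Commun. Math. Phys.* **354**, 809 (2017).
19. M. Aizenman and S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, *Commun. Math. Phys.* **157**, 245 (1993).
20. L. Lovász, On decomposition of graphs, *Studia Sci. Math. Hungar.* **1**, 237 (1966).
21. R. Kotecký and D. Preiss, Cluster expansion for abstract polymer models, *Commun. Math. Phys.* **103**, 491 (1986).
22. A. Luis and J. Peřina, Optimum phase-shift estimation and the quantum description of the phase difference, *Phys. Rev. A* **54**, 4564 (1996).
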